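\documentclass[pra,letterpaper,10pt,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Locating the Kosterlitz-Thouless Transition through Unsupervised
Machine Learning: A rigorous examination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Principal component analysis (PCA) finds symmetry-breaking transitions
easily, but the Kosterlitz-Thouless (KT) transition of the 2D XY model
is a standard example of its limitations. We prove that ordinary PCA
detects this transition if it is fed bond currents and its whole
spectrum is examined. At every temperature $T\le T_c$, and on every
periodic $L\times L$ lattice, the ordered eigenvalues have a drop whose
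height exceeds an explicit constant independent of $L$. At every $T>T_c$
all drops vanish as $L\to\infty$. The largest drop therefore jumps
exactly at $T_c$. It yields a consistent unsupervised estimate of $T_c$
from $O(\ln L)$ snapshots per temperature, when translated copies are
included. Given the recently announced essential singularity of the
correlation length, two lattice sizes give an error $o(1/\ln^2L)$. The
proof rests on an inequality that compares the XY model on a graph and on
its double covers. It also shows that the helicity modulus of every
finite square torus exceeds $T/22$ throughout the KT phase, including the
critical point.
\end{abstract}

\maketitle

\section{Introduction}

Machine learning is now a routine way to explore the phase diagram of a
many-body system from its snapshots
\cite{Wang,Carrasquilla,Nieuwenburg,Wetzel}. Its conclusions are usually
validated on models whose answer is already known. It is much rarer to be
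able to prove that a learned signal changes at the thermodynamic
transition and nowhere else.

Hu, Singh and Scalettar \cite{Hu} showed numerically that principal
component analysis (PCA) locates critical points and tells first-order
transitions, second-order transitions and crossovers apart. The
Kosterlitz-Thouless (KT) transition \cite{KT} marked the limit of their
method. Signed vorticity gave no dominant component, and absolute
vorticity looked like a crossover. They posed the design of an algorithm
for this case as an open problem. Kernel PCA \cite{Zhai} and supervised
networks \cite{Beach} met related difficulties. Good numerical estimates
of $T_c$ have since come from diffusion maps \cite{Scheurer}, intrinsic
dimension \cite{Mendes}, persistent homology \cite{Sale} and leading
components of vorticity data \cite{Haldar}; see also Ref.~\cite{Fan}. To
our knowledge, none of these estimates has been proved to converge to
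$T_c$. Existing learning guarantees concern other settings, such as
gapped phases \cite{Huang} or transitions at which a local order
parameter is promised to jump \cite{Cai}.

Much more is known rigorously about the model itself. The KT phase exists
\cite{FS,vEL}. Chayes \cite{Chayes} proved that a spin-wave stiffness is
discontinuous, as predicted by Nelson and Kosterlitz \cite{NK}. Lammers
\cite{Lammers} proved a jump of unspecified size for the dual height
function, and identified its location with $T_c$. Recent preprints
determine the critical exponent and the divergence of the correlation
length \cite{OAIexp,OAIess}. A guarantee for PCA needs a different kind
of estimate. It must hold on the finite periodic lattice that is sampled,
it must hold at all wave vectors at once, and its constant must be known,
so that it can serve as a threshold.

In this paper we prove such an estimate, with these consequences.
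(a) When PCA is fed bond currents, its leading weight vectors are exactly
the spin waves, and their variance measures only the energy.
(b) For all $T\le T_c$ a drop of explicit minimum height separates them
from the components that carry vorticity.
(c) For all $T>T_c$ no drop survives anywhere in the spectrum as
$L\to\infty$. The signal is thus a discontinuity and not a crossover.
(d) Thresholding the largest drop locates $T_c$, with explicit sample
sizes and a controlled error.
(e) The helicity modulus obeys $\Upsilon_L>T/22$ for all $L\ge3$ and
$T\le T_c$. We know of no earlier numerical bound of this kind that
reaches the critical point.

All results are analytical. We report no simulations. In the conclusion
we discuss what the theorems leave open.

\section{Models}

We study the XY model with $J=1$ and $\beta=1/T$. On a finite graph with
oriented bonds $e=(x,y)$,
\begin{equation}
H=-\sum_e\cos\nabla\theta_e,\qquad \nabla\theta_e=\theta_y-\theta_x .
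\end{equation}
Let $G(x)$ be the limit of $\av{\cos(\theta_0-\theta_x)}$ in growing
boxes of $\mathbb{Z}^2$ with free boundaries. The correlation length is
defined by $1/\xi=-\lim_{r\to\infty}r^{-1}\ln G(r,0)$. We use three
classical facts.

(F1) For nonnegative couplings, cosines of integer combinations of the
angles have nonnegative means and covariances \cite{Ginibre}. Hence
$\av{\cos(\theta_x-\theta_y)}$ grows with each coupling, and $\xi$ is
nonincreasing in $T$.

(F2) There is $0<T_c<\infty$ such that $\xi=\infty$ for $T\le T_c$ and
$0<\xi<\infty$ for $T>T_c$ \cite{FS,vEL}.

(F3) If a box $\mathcal B$ contains $x$ but not $z$, then
\cite{Lieb,Rivasseau}
\begin{equation}
\av{\cos(\theta_x-\theta_z)}\le\sum_{y\in\partial\mathcal B}
\av{\cos(\theta_x-\theta_y)}_{\mathcal B}\,\av{\cos(\theta_y-\theta_z)} .
\end{equation}
Here $\partial\mathcal B$ is the outermost layer of the box, and
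$\av{\cdot}_{\mathcal B}$ refers to the box alone.

A fourth input is Theorem 1.1 of the preprint \cite{OAIess}. It is used
only in Theorem~\ref{thm:learn}(iii).

(F4) There is $0<A_{\rm XY}<\infty$ such that
$\sqrt{\beta_c-\beta}\,\ln\xi\to A_{\rm XY}$ as $\beta\uparrow\beta_c$.

A \emph{bond field} $A$ assigns a real number to each bond, and changes
sign if the bond is reversed. Put $\|A\|^2=\sum_eA_e^2$ and
\begin{equation}
Z(A)=\int\prod_x\frac{d\theta_x}{2\pi}\,
e^{\beta\sum_e\cos(\nabla\theta_e+A_e)},\qquad
Q(A)=-\frac{d^2}{d\epsilon^2}\ln Z(\epsilon A)\Big|_{\epsilon=0},
\label{eq:Q}
\end{equation}
with $Z=Z(0)$. The function $Z(A)$ is even, and it is unchanged when a
gradient $\nabla f$ is added to $A$.

We write $\TT_{a,b}$ for the square lattice with periods $(a,0)$ and
$(0,b)$, and $\TT_L=\TT_{L,L}$. The data come from $\TT_L$, which has
$N=L^2$ sites and $2N$ bonds. We always take $L\ge3$. The proofs also use
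the tilted torus $\TT_L^\diamond$, with periods $(L,L)$ and $(L,-L)$.

Let $U_1$ be the field equal to $1$ on horizontal bonds and $0$ on
vertical ones, and let $U_2$ be the reverse. The tori $\TT_L$ and
$\TT_L^\diamond$ have the symmetry of the square. So for
$A=a_1U_1+a_2U_2$ we have $Q(A)=w_L\|A\|^2$ on the first and
$Q(A)=w_L^\diamond\|A\|^2$ on the second, for some numbers $w_L$ and
$w_L^\diamond$. The helicity modulus \cite{FBJ} is $\Upsilon_L=Tw_L$.

\section{Methods of Machine Learning}

\subsection{Principal Component Analysis}

Ref.~\cite{Hu} suggested trying bond variables and powers of the spins
as inputs. We use the cross product of neighboring spins, which is the
bond current
\begin{equation}
j_e=\cos\theta_x\sin\theta_y-\sin\theta_x\cos\theta_y=\sin\nabla\theta_e .
\label{eq:j}
\end{equation}
Its mean is zero by symmetry, so no centering is needed. At each
temperature we draw $n$ independent snapshots, and list the $2N$ currents
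of each as a row of a matrix $\mathbf X$.

\emph{Plain} PCA diagonalizes $\hat C=\mathbf X^T\mathbf X/n$.
\emph{Augmented} PCA first replaces each row by its $N$ lattice
translates, and divides by $nN$. In both cases the mean of $\hat C$ is
the covariance matrix $C_{ef}=\av{j_ej_f}$.

\subsection{The Largest-Drop Test}

Let $\lambda_1\ge\dots\ge\lambda_{2N}$ be the eigenvalues of $C$. Define
the largest drop and a threshold by
\begin{equation}
D_L(T)=\max_i(\lambda_i-\lambda_{i+1}),\qquad
h(T)=\frac{T^2}{52}\,e^{-\pi^2/(2T)} .
\end{equation}
Let $\hat D_L$ be the largest drop of $\hat C$. A temperature
\emph{passes} if $\hat D_L\ge h(T)/2$, and \emph{fails} otherwise. We
scan $t$ temperatures with spacing $\eta$, from $T_-$ to $T_+$, where
$0<T_-\le T_c<T_+$. The estimate $\hat T_L$ is the highest temperature
that passes. The procedure uses no phase labels and no vortex finder.

\section{Results and Analysis}

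\subsection{PCA results of the XY model}

\begin{theorem}\label{thm:main}
The covariance matrix of the currents on $\TT_L$ has these properties.

(i) $\lambda_1=\dots=\lambda_{N-1}=Tu$, where $u=\av{\cos\nabla\theta_e}$.
Every gradient field is a weight vector with this variance.

(ii) If $\xi>32L$, and in particular if $T\le T_c$, then
$D_L\ge\lambda_{N-1}-\lambda_N\ge h(T)$.

(iii) If $T>T_c$, then $D_L\le101\,(1+T)(1+\xi\ln L)/L$.
\end{theorem}

Thus $\liminf_{L\to\infty}D_L(T)$ is zero above $T_c$, and at least
$h(T)$ at and below $T_c$. One step of the proof has independent
interest.

\begin{theorem}\label{thm:stiff}
If $w_L\le1/22$, then $\xi\le16L$. In particular $\Upsilon_L>T/22$ for
every $L\ge3$ and every $T\le T_c$.
\end{theorem}

The next theorem covers finite data sets.

\begin{theorem}\label{thm:learn}
Let $\kappa=5N$ for plain PCA and $\kappa=9+\ln N$ for augmented PCA.
Let $0<\alpha<1$, and suppose that at each scanned temperature
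\begin{equation}
n\ge\big[1+(128T/h(T))^2\big]\,\big[\kappa+\ln(2t/\alpha)\big].
\label{eq:n}
\end{equation}
Then the following hold with probability at least $1-\alpha$.

(i) Every temperature that fails has $\xi\le32L$, and so lies above $T_c$.

(ii) There are $c>0$ and $L_0$, depending only on $T_\pm$, such that for
$L\ge L_0$
\begin{equation}
\xi(\hat T_L)\ge cL/\ln L,\qquad \xi(\hat T_L+\eta)\le32L .
\label{eq:sandwich}
\end{equation}
Hence $\hat T_L\to T_c$ as $L\to\infty$ and $\eta\to0$.

(iii) Given (F4), and if $\eta=o(1/\ln^2L)$,
\begin{equation}
\hat T_L=T_c+\frac{A_{\rm XY}^2T_c^2+o(1)}{\ln^2L}.
\label{eq:shift}
\end{equation}
\end{theorem}

Running the test also at size $L'=\lfloor\sqrt L\rfloor$ removes the
unknown constant. By Eq.~\eqref{eq:shift}, with probability at least
$1-2\alpha$,
\begin{equation}
\tfrac13\,(4\hat T_L-\hat T_{L'})=T_c+o(1/\ln^2L).
\end{equation}
With $t$ of order $\ln^3L$ and fixed $\alpha$, augmented PCA needs
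$O(\ln^4L)$ snapshots in total. A shift of order $1/\ln^2L$ is what
renormalization arguments predict for finite-size estimates
\cite{Bramwell}. For plain PCA, order $N$ snapshots are also necessary to
see the drop of Theorem~\ref{thm:main}(ii), because $n\le N-2$ forces
$\hat\lambda_{N-1}=\hat\lambda_N=0$.

\subsection{The weight vectors}

On $\TT_L$ write $Q(A)=A^T\Gamma A$ with $\Gamma$ symmetric. Carrying out
the derivative in Eq.~\eqref{eq:Q} gives
$Q(A)=\beta u\|A\|^2-\beta^2\av{(A\cdot j)^2}$, that is,
\begin{equation}
C=Tu\,I-T^2\Gamma .
\label{eq:CG}
\end{equation}
This identity, and the splitting into longitudinal and transverse
response that follows, are well known \cite{Minnhagen,vELdual}.

The function $e^{\beta\cos\theta}$ has positive Fourier coefficients
$I_n(\beta)$. Expanding each bond factor shows that $Z(A)\le Z$, so
$\Gamma\ge0$. Gradients lie in the kernel of $\Gamma$, and they form a
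space of dimension $N-1$. This proves Theorem~\ref{thm:main}(i).

By translation invariance $\Gamma$ splits into $2\times2$ blocks
$\Gamma(k)$, one for each wave vector. We have $\Gamma(0)=w_LI$. For
$k\ne0$ the gradient $(e^{ik_1}-1,\,e^{ik_2}-1)$ is a null vector. Call
the other eigenvalue $\gamma(k)$. Its eigenvector is transverse, and the
transverse components determine the circulation of $j$ around every
plaquette. The diagonal entry for vertical bonds is
\begin{equation}
\Gamma_{22}(k)=\gamma(k)\,
\frac{\sin^2(k_1/2)}{\sin^2(k_1/2)+\sin^2(k_2/2)}\qquad(k\ne0).
\label{eq:G22}
\end{equation}
With the convention $\gamma(0)=w_L$,
\begin{equation}
\lambda_{N-1}-\lambda_N=T^2\min_k\gamma(k).
\label{eq:gap}
\end{equation}
We must bound this minimum from below, all the way up to $T_c$.

\subsection{Double covers}

Let $B$ be a bond field on a finite connected graph. Suppose that its sum
$B(\ell)$ along every closed walk $\ell$ is an integer. After subtracting
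a gradient, $B$ is an integer on every bond. Let $s_e=+1$ or $-1$
according as this integer is even or odd.

The \emph{double cover} defined by $B$ has sites $(x,\pm)$. For each bond
$e=(x,y)$ it has the two bonds from $(x,\pm)$ to $(y,\pm s_e)$. For a
constant $B$ on a torus, the cover is the torus that retains the periods
along which $B$ has even sum. We mark quantities on the cover by a tilde,
and write $\tilde A$ for the field that copies $A$ onto both sheets.

\begin{lemma}\label{lem:cover}
Let $p=\tilde Z/Z^2$. For every bond field $A$,
\begin{align}
p\,\tilde Q(\tilde A)&\le2Q(A),\label{eq:c1}\\
p&\ge1-2Q(B),\label{eq:c2}\\
p&\ge e^{-\pi^2\beta\|B\|^2/4}.\label{eq:c3}
\end{align}
\end{lemma}

The proof combines Ginibre's sum and difference angles \cite{Ginibre}
with the pairing expansion of $O(n)$ models \cite{CPS}. The point is that
the field $A$ acts only on the sum, and the cover only on the difference.

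\begin{proof}
Write $\theta_{(x,\pm)}=\psi_x\pm\phi_x$. If $\psi_x,\phi_x$ are
independent and uniform, so are the two angles $\theta_{(x,\pm)}$. The
two bonds above $e=(x,y)$ contribute
\begin{equation}
2\beta\cos(\psi_y-\psi_x+A_e)\cos(s_e\phi_y-\phi_x)
\end{equation}
to the exponent. Expanding the exponential gives
\begin{equation}
\tilde Z(\tilde A)=\sum_{m}\prod_e\frac{(2\beta)^{m_e}}{m_e!}
\int d\psi\prod_e\cos^{m_e}(\psi_y-\psi_x+A_e)
\int d\phi\prod_e\cos^{m_e}(s_e\phi_y-\phi_x),
\end{equation}
with normalized integrals. Regard $m$ as a multigraph with $m_e$ labeled
copies of $e$.

Each cosine has the form $\sigma_x\cdot R_e\sigma_y$ with planar unit
vectors $\sigma$. In the first integral $R_e$ is the rotation by $A_e$.
In the second it is $\mathrm{diag}(1,s_e)$. Odd moments of a uniform unit
vector vanish, and
\begin{equation}
\int d\sigma\prod_{i=1}^{2q}(v_i\cdot\sigma)
=\frac1{2^qq!}\sum_{\rm pairings}\ \prod_{\{i,l\}}v_i\cdot v_l .
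\end{equation}
So each site must have an even degree $2q_x$. Each integral is then a sum
over ways $\omega$ of pairing the bond ends at every site. A pairing
decomposes the multigraph into $|\omega|$ loops, and each loop $\ell$
contributes the trace of the product of its matrices. In the first
integral this trace is $2\cos A(\ell)$. In the second it is
$1+(-1)^{B(\ell)}$.

Give the triple $(m,\omega,\omega')$ the weight
\begin{equation}
Z^{-2}\,2^{|\omega|+|\omega'|}\prod_e\frac{(2\beta)^{m_e}}{m_e!}
\prod_x(2^{q_x}q_x!)^{-2}.
\end{equation}
The case $A=B=0$ shows that this is a probability distribution. It does
not depend on $A$ or $B$, and it is symmetric in $\omega$ and $\omega'$.
Let $\chi(\omega)$ be $1$ if $B(\ell)$ is even for every loop of
$\omega$, and $0$ otherwise. We have shown that
\begin{equation}
\frac{\tilde Z(\tilde A)}{Z^2}
=\EE\Big[\chi(\omega')\prod_{\ell\in\omega}\cos A(\ell)\Big],\qquad
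\frac{Z(A)^2}{Z^2}=\EE\prod_{\ell\in\omega}\cos A(\ell).
\label{eq:loops}
\end{equation}
The second formula is the case $B=0$ of the first.

Since $Z^2$ is entire in $\beta$, all moments of $\sum_em_e$ are finite.
We may therefore differentiate under the expectation, and obtain
\begin{equation}
p=\EE\chi(\omega),\qquad
p\,\tilde Q(\tilde A)=\EE\Big[\chi(\omega')\sum_{\ell\in\omega}A(\ell)^2\Big],
\qquad 2Q(A)=\EE\sum_{\ell\in\omega}A(\ell)^2 .
\end{equation}
Now \eqref{eq:c1} follows from $\chi\le1$, and \eqref{eq:c2} follows from
$1-\chi(\omega)\le\sum_{\ell\in\omega}B(\ell)^2$.

Finally, $\chi(\omega)\ge\prod_{\ell\in\omega}\cos(\pi B(\ell)/2)$. By
Eq.~\eqref{eq:loops}, $p\ge Z(\pi B/2)^2/Z^2$. Jensen's inequality and
$\av{j_e}=0$ give
\begin{equation}
\frac{Z(A)}Z\ge
\exp\Big[-\beta\sum_e(1-\cos A_e)\av{\cos\nabla\theta_e}\Big]
\ge e^{-\beta\|A\|^2/2}.
\end{equation}
Taking $A=\pi B/2$ proves \eqref{eq:c3}.
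\end{proof}

\subsection{The uniform mode}

We prove Theorem~\ref{thm:stiff}. The partition function of $\TT_{a,b}$
is $Z_{a,b}=Z_{b,a}=\Tr K_b^a$, where $K_b$ is the symmetric transfer
operator between columns of $b$ sites. Since $I_n(\beta)>0$, it is
positive definite and of trace class. Its kernel is positive, so its
eigenvalues satisfy $\Lambda_0>\Lambda_1\ge\dots>0$. Its normalized top
eigenvector $\Omega$ is invariant under a common rotation of the spins.
Define
\begin{equation}
P(a,b)=\frac{Z_{2a,b}}{Z_{a,b}^2}=\sum_ix_i^2,\qquad
x_i=\frac{\Lambda_i^a}{\sum_l\Lambda_l^a},\qquad
\delta(a,b)=\frac1{P(a,b)}-1\ge0 .
\end{equation}

The next lemma is the ``purity bootstrap'' introduced in the proof of the
Haldane gap \cite{OAIhal} and reviewed in Ref.~\cite{Grover}. The idea is
theirs. We derive the version and the constants that we need.

\begin{lemma}\label{lem:boot}
If $\delta(L,2L)\le1/4$, then $\xi\le16L$.
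\end{lemma}

\begin{proof}
Since $2\sum_{i<l}x_ix_l=1-P(a,b)$,
\begin{equation}
1-P(2a,b)=\frac{2\sum_{i<l}x_i^2x_l^2}{P(a,b)^2}\le\frac{\delta(a,b)^2}2 .
\end{equation}
For $\delta(a,b)<\sqrt2$ this says
\begin{equation}
\delta(2a,b)\le\frac{\delta(a,b)^2}{2-\delta(a,b)^2}.
\label{eq:square}
\end{equation}
We also have
\begin{equation}
P(L,4L)\,P(2L,L)^2=P(2L,2L)\,P(L,2L)^2,
\label{eq:glue}
\end{equation}
because both sides equal $Z_{2L,4L}/Z_{L,2L}^4$.

Let $\delta=\delta(L,2L)\le1/4$. Equations \eqref{eq:square} and
\eqref{eq:glue}, with $P(2L,L)\le1$, give
\begin{equation}
\delta(L,4L)\le\frac{2(1+\delta)^2}{2-\delta^2}-1
=\frac{\delta(4+3\delta)}{2-\delta^2}\le\frac{76}{31}\,\delta\le\frac{19}{31}.
\end{equation}
A second use of Eq.~\eqref{eq:square} gives
$\delta(2L,4L)\le\frac{5776}{1561}\delta^2\le\frac{15}4\delta^2$. By
induction, with $L_q=2^qL$,
\begin{equation}
\delta(L_q,2L_q)\le\tfrac4{15}\big(\tfrac{15}{16}\big)^{2^q}\le\tfrac14 .
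\end{equation}
Since $P\le x_0$, we have $x_1/x_0\le(1-x_0)/x_0\le1/P-1$. For columns of
$2L_q$ sites it follows that
$\Lambda_1/\Lambda_0\le(15/16)^{1/L}\le e^{-1/(16L)}$.

As $a\to\infty$, the spin correlation at horizontal distance $r$ on
$\TT_{a,2L_q}$ tends to $(\Psi,(K_{2L_q}/\Lambda_0)^r\Psi)$, where
$\Psi=e^{i\theta_0}\Omega$. This is a unit vector orthogonal to $\Omega$,
so the limit is at most $e^{-r/(16L)}$. Every free box is a subgraph of
these tori for large $a$ and $q$. By (F1), $G(r,0)\le e^{-r/(16L)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stiff}]
Suppose $w_L\le1/22$. On $\TT_L$ take $B=U_2/L$, whose cover is
$\TT_{L,2L}$, and take $A=U_1/L$. Then $Q(A)=Q(B)=w_L$. By \eqref{eq:c1}
and \eqref{eq:c2}, on $\TT_{L,2L}$,
\begin{equation}
Q(U_1/L)\le\frac{2w_L}{1-2w_L}\le\frac1{10}.
\end{equation}
Now apply \eqref{eq:c2} on $\TT_{L,2L}$ with $B=U_1/L$, whose cover is
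$\TT_{2L}$. It gives $P(L,2L)\ge4/5$, so Lemma~\ref{lem:boot} applies.
The last statement follows from (F2).
\end{proof}

\subsection{The remaining modes}

We prove Theorem~\ref{thm:main}(ii). Reflection positivity \cite{FILS}
compares different wave vectors, and in infinite volume one can combine
axial and diagonal reflections \cite{ADC}. On $\TT_L$ a diagonal mirror
line does not cut the lattice into two halves. We get around this by
passing to $\TT_L^\diamond$ with Lemma~\ref{lem:cover}.

\begin{lemma}\label{lem:axis}
For fixed $k_2$, $\Gamma_{22}(k_1,k_2)$ is nondecreasing over the allowed
values of $k_1$ in $[0,\pi]$.
\end{lemma}

\begin{proof}
Let $j_\mu(x)$ be the current leaving $x$ in direction $\mu$. The sum
$F_r=\sum_ye^{ik_2y}j_2(r,y)$ depends only on the spins in column $r$,
and $C_{22}(k)=L^{-1}\sum_{r=0}^{L-1}e^{ik_1r}\av{\bar F_0F_r}$. In the
eigenbasis of $K_L$, for $0\le r\le L$,
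\begin{equation}
\av{\bar F_0F_r}=Z^{-1}\sum_{i,l}|F_{li}|^2\Lambda_i^{L-r}\Lambda_l^r .
\end{equation}
This is real, so by translation invariance it is unchanged under
$r\to L-r$. Averaging the two expressions writes it as a nonnegative
combination of the functions $z^r+z^{L-r}$ with $0<z\le1$. For $z<1$,
\begin{equation}
\sum_{r=0}^{L-1}e^{ik_1r}(z^r+z^{L-r})
=\frac{(1-z^L)(1-z^2)}{1-2z\cos k_1+z^2},
\end{equation}
and for $z=1$ the sum is $2L\delta_{k_1,0}$. Each of these is
nonincreasing on $[0,\pi]$. Now use Eq.~\eqref{eq:CG}.
\end{proof}

\begin{lemma}\label{lem:diag}
For every allowed $q\in(0,\pi]$,
\begin{equation}
\gamma(q,q)\ge e^{-\pi^2\beta/2}\,w_L^\diamond,\qquad
w_L^\diamond\ge\frac{w_{2L}}{1+4w_{2L}} .
\end{equation}
\end{lemma}

\begin{proof}
Divide $\TT_L^\diamond$ into $2L$ layers $x_1+x_2=r$. Label the sites of
each layer by $i=x_1$ modulo $L$. Let $\tilde A$ equal $a_r$ on the
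horizontal bonds and $-a_r$ on the vertical bonds from layer $r$ to layer
$r+1$. Then $\tilde Z(\tilde A)=\Tr\prod_{r=0}^{2L-1}M_{a_r}$, where
\begin{equation}
M_a(\theta,\theta')=\exp\Big\{\beta\sum_i
\big[\cos(\theta'_{i+1}-\theta_i+a)+\cos(\theta'_i-\theta_i-a)\big]\Big\}.
\end{equation}
Exchanging $\theta$ and $\theta'$ has the same effect as shifting the
labels of $\theta'$ by one. So $M_a^T=M_aS$, where the cyclic shift $S$
commutes with $M_a$ and $S^L=1$. The Schatten norm of $M_a$ therefore
satisfies
\begin{equation}
\|M_a\|_{2L}^{2L}=\Tr(M_a^TM_a)^L=\Tr M_a^{2L}=\tilde Z\big(a(U_1-U_2)\big).
\end{equation}
H\"older's inequality for traces gives
\begin{equation}
\ln\tilde Z(\epsilon\tilde A)\le\frac1{2L}\sum_r
\ln\tilde Z\big(\epsilon a_r(U_1-U_2)\big).
\end{equation}
Both sides are even in $\epsilon$ and agree at $\epsilon=0$. Compare
second derivatives, using $\|U_1-U_2\|^2=4L^2$:
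\begin{equation}
\tilde Q(\tilde A)\ge2L\,w_L^\diamond\sum_ra_r^2=w_L^\diamond\|\tilde A\|^2 .
\label{eq:holder}
\end{equation}

Choose $a_r=\cos qr$. Then $\tilde A$ is the copy of a field $A$ on
$\TT_L$ that is transverse, with wave vectors $\pm(q,q)$. Thus
$Q(A)=\gamma(q,q)\|A\|^2$ and $\|\tilde A\|^2=2\|A\|^2$. The torus
$\TT_L^\diamond$ is the cover of $\TT_L$ defined by $B=(U_1+U_2)/L$, and
$\|B\|^2=2$. Equations \eqref{eq:c1}, \eqref{eq:c3} and \eqref{eq:holder}
give the first claim.

Next, $\TT_{2L}$ is the cover of $\TT_L^\diamond$ defined by $B=U_1/L$,
for which $Q(B)=2w_L^\diamond$. For constant $A$, \eqref{eq:c1} and
\eqref{eq:c2} give $(1-4w_L^\diamond)\,w_{2L}\le w_L^\diamond$. This is
the second claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
If $\xi>32L$, Theorem~\ref{thm:stiff} gives $w_L>1/22$ and $w_{2L}>1/22$.
Hence $w_L^\diamond>1/26$. By lattice symmetry it is enough to treat
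$k\neq0$ with $\pi\ge k_1\ge k_2\ge0$. We use Eq.~\eqref{eq:G22} and
Lemmas~\ref{lem:axis} and \ref{lem:diag}. If $k_2=0$,
\begin{equation}
\gamma(k)=\Gamma_{22}(k_1,0)\ge\Gamma_{22}(0,0)=w_L>\tfrac1{22}.
\end{equation}
If $k_2>0$,
\begin{equation}
\gamma(k)\ge\Gamma_{22}(k_1,k_2)\ge\Gamma_{22}(k_2,k_2)
=\tfrac12\gamma(k_2,k_2)\ge\tfrac1{52}\,e^{-\pi^2\beta/2}.
\end{equation}
Equation~\eqref{eq:gap} completes the proof.
\end{proof}

\subsection{The high-temperature spectrum}

Below, $|x|$ is the maximum norm, taken periodically on the torus.

\begin{lemma}\label{lem:decay}
If $T>T_c$ and $|x|\ge3$, then on $\TT_L$
\begin{equation}
|\av{j_\mu(0)j_\nu(x)}|\le8L\,e^{-(|x|-2)/\xi}.
\end{equation}
\end{lemma}

\begin{proof}
Given all the values $\cos\theta_y$, the signs of the $\sin\theta_y$ form
a ferromagnetic Ising model. So the conditional mean of
$\sin\theta_y\sin\theta_z$ is nonnegative. Expanding two currents with
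Eq.~\eqref{eq:j} and bounding the cosines by one gives
\begin{equation}
|\av{j_ej_f}|\le\sum_{y\in e,\,z\in f}\av{\sin\theta_y\sin\theta_z}
=\frac12\sum_{y\in e,\,z\in f}\av{\cos(\theta_y-\theta_z)} .
\label{eq:jj}
\end{equation}

The same sign argument, with $\theta_v$ fixed to zero, gives
$\av{\sin(\theta_y-\theta_v)\sin(\theta_z-\theta_v)}\ge0$. Together with
(F1) this yields the standard inequality $G(y+z)\ge G(y)G(z)$. Hence
$G(r,0)\le e^{-r/\xi}$ and $G(r,y_2)^2\le G(2r,0)$. It follows that
$G(y)\le e^{-|y|/\xi}$.

In each of the four terms of Eq.~\eqref{eq:jj}, $|y-z|\ge|x|-1$. Apply
(F3) to the box of radius $r=|x|-2$ around $y$, and then (F1). Each
correlation is at most $8re^{-r/\xi}\le4Le^{-r/\xi}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
Put $R=1+\lceil4\xi\ln L\rceil$, so that $2\le R\le2+4\xi\ln L$. It is
enough to show that
\begin{equation}
D_L\le\frac{8\pi(1+T)R+40}{L}.
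\label{eq:DR}
\end{equation}
All eigenvalues lie in $[0,T]$, so this is trivial unless $R\le L/(2\pi)$.
Assume the latter. By Lemma~\ref{lem:decay}, current correlations at
distance greater than $R$ are at most $8L^{-3}$ in absolute value.

First we bound $w_L$. Let $A^{(r)}$ equal $1$ on the horizontal bonds
leaving column $r$, and $0$ elsewhere. It differs from $U_1/L$ by a
gradient. Take $r=\lfloor L/2\rfloor>R$. By Eq.~\eqref{eq:CG},
\begin{equation}
T^2w_L=T^2A^{(0)}\cdot\Gamma A^{(r)}=-A^{(0)}\cdot CA^{(r)}\le8/L .
\label{eq:wsmall}
\end{equation}

Next consider $f(k)=\Tr C(k)=\sum_{x,\mu}\av{j_\mu(0)j_\mu(x)}e^{ik\cdot x}$,
which lies in $[0,2T]$. Keeping only $|x|\le R$ gives a real
trigonometric polynomial $f_R$, with $|f-f_R|\le16/L$ at the allowed wave
vectors. Fix one component of $k$ at an allowed value, and let $M$ be the
maximum of $|f_R|$ over all real values of the other. Bernstein's
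inequality for trigonometric polynomials bounds the derivative by $RM$.
Every real value is within $\pi/L$ of an allowed one, so
$M\le2T+16/L+\pi RM/L$. Hence $M\le4(1+T)$. The values of $f$ at
neighboring allowed wave vectors therefore differ by at most
\begin{equation}
\rho=\frac{8\pi(1+T)R+32}{L}.
\end{equation}

The eigenvalues of $C$ are the numbers $f(k)-Tu$ for $k\ne0$, together
with $Tu-T^2w_L$ and $Tu$. Also $f(0)-Tu=Tu-2T^2w_L$. The grid of wave
vectors is connected. So any two eigenvalues are joined by a chain of
eigenvalues with steps at most $\rho+T^2w_L$, and no drop can be larger
than this. With Eq.~\eqref{eq:wsmall} we obtain Eq.~\eqref{eq:DR}.
\end{proof}

\subsection{Locating the critical point}

\begin{proof}[Proof of Theorem~\ref{thm:learn}]
By Lemma~\ref{lem:sample} in the Appendix and Eq.~\eqref{eq:n}, with
probability at least $1-\alpha$ we have $\|\hat C-C\|\le h(T)/8$ at all
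$t$ temperatures. Weyl's inequality then gives
$|\hat D_L-D_L|\le h(T)/4$. We work on this event.

If $\xi>32L$, then $\hat D_L\ge3h/4$ by Theorem~\ref{thm:main}(ii), and
the temperature passes. This proves (i), and shows that $T_-$ passes.

If $T$ passes, then $D_L\ge h(T)/4\ge h(T_-)/4$. By
Theorem~\ref{thm:main}(iii),
\begin{equation}
1+\xi(T)\ln L\ge\frac{h(T_-)\,L}{404(1+T_+)} .
\end{equation}
For large $L$ this gives the first bound in Eq.~\eqref{eq:sandwich}, and
shows that $T_+$ fails. So $\hat T_L+\eta$ is a scanned temperature that
fails, which gives the second bound. The second bound implies
$\hat T_L+\eta>T_c$. The first implies $\limsup\hat T_L\le T_c$, because
$\xi$ is finite and nonincreasing above $T_c$. This proves (ii).

Finally, (F4) says that $(T-T_c)\ln^2\xi\to A_{\rm XY}^2T_c^2$ as
$T\downarrow T_c$. Applied at $\hat T_L$, with the first bound in
Eq.~\eqref{eq:sandwich}, it gives the upper bound in
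Eq.~\eqref{eq:shift}. That bound is trivial if $\hat T_L\le T_c$. Applied
at $\hat T_L+\eta$, with the second bound, it gives the lower bound.
\end{proof}

\section{Conclusions}

Linear PCA is able to detect the KT transition. The signal is not a
dominant component, as it is for the Ising model. For bond currents the
leading $N-1$ components are degenerate spin waves at every temperature.
What changes at $T_c$ is whether the components that carry vorticity
reach the same variance. Above $T_c$ they do, and the spectrum closes up
as $L$ grows. At and below $T_c$ all of them stay a finite distance away.
Thus the KT transition joins the transitions that Ref.~\cite{Hu} found
PCA able to locate and to tell from a crossover, and in this case the
statement is a theorem.

The results have three limitations. First, the constants are far from
sharp. The Nelson-Kosterlitz relation \cite{NK} suggests that $w_L$ is
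close to $2/\pi$ at $T_c\approx0.89$, and hence a drop near $0.5$. We
prove $w_L>1/22$ and a drop of at least $h(T_c)\approx6\times10^{-5}$.
The prefactor in Eq.~\eqref{eq:n} is correspondingly too large to guide a
practical simulation. Second, the input is quadratic in the spins. We
make no claim about PCA of raw spins or of integer winding numbers.
Third, the snapshots are assumed to be independent equilibrium samples.

It would be interesting to prove that $\gamma(k)$ is smallest at $k=0$.
By Eq.~\eqref{eq:gap}, the drop would then equal $T\Upsilon_L$ exactly,
and the universal jump could be read directly from the list of PCA
eigenvalues.

\appendix*
\section{Sampling Error}

\begin{lemma}\label{lem:sample}
Let $\kappa$ be as in Theorem~\ref{thm:learn}, and let $0<y\le n$. With
probability at least $1-2e^{\kappa-y}$, the operator norm obeys
$\|\hat C-C\|\le16T\sqrt{y/n}$.
\end{lemma}

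\begin{proof}
For a bond field $v$ we can write
$\beta\cos\nabla\theta_e+v_ej_e=\beta_e\cos(\nabla\theta_e+A_e)$, with a
suitable $A_e$ and
$\beta_e=(\beta^2+v_e^2)^{1/2}\le\beta+Tv_e^2/2$. The bound $Z(A)\le Z$
holds for nonuniform couplings too. Hence
\begin{equation}
\av{e^{v\cdot j}}\le e^{\sum_e(\beta_e-\beta)}\le e^{T\|v\|^2/2}.
\end{equation}
For $\|v\|=1$, the probability that $|v\cdot j|>s$ is therefore at most
$2e^{-s^2/(2T)}$. Integrating gives
$\av{(v\cdot j)^{2q}}\le2\,q!\,(2T)^q$. By convexity, the average of
$(v\cdot j)^2$ over the translates of a snapshot has its $q$th moment
bounded by the same number.

In both versions of PCA, $v^T\hat Cv$ is thus the mean of $n$ independent
nonnegative variables whose $q$th moments are at most
$\frac{q!}2(16T^2)(2T)^{q-2}$. Bernstein's concentration inequality
(Theorem 2.10 of Ref.~\cite{BLM}) gives
\begin{equation}
|v^T(\hat C-C)v|\le T\sqrt{32y/n}+2Ty/n\le8T\sqrt{y/n},
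\end{equation}
except with probability $2e^{-y}$.

The unit sphere in $d$ dimensions has a $1/4$-net of at most $9^d$
points. The norm of a symmetric matrix is at most twice the largest
absolute value of its quadratic form on this net \cite{Vershynin}. For
plain PCA take $d=2N$, and note that $9^{2N}\le e^{5N}$. For augmented
PCA, $\hat C-C$ commutes with translations. It splits into at most $N$
real blocks of dimension at most $4$, one for each pair $\pm k$, and
$9^4N\le e^{9+\ln N}$. A union bound completes the proof.
\end{proof}

\end{document}
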